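\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Smallest Associative Submanifolds of \\ Squashed $3$-Sasakian Manifolds}
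\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the volumes of compact associative $3$-folds for the co-closed $\G_2$-structures $\varphi_{a,b}$ on a compact $3$-Sasakian $7$-manifold, assuming neither a symmetry nor a ruling. On the $7$-sphere we find the least volume, and all associatives that attain it, for every $a,b>0$. The minimizers are the Hopf fibers when $b^2>3a^2$. When $b^2<3a^2$ they are round $3$-spheres that are nowhere tangent to a Hopf circle.

We then construct analogues of these non-ruled spheres in every compact $3$-Sasakian $7$-manifold, for $b/a$ small and for $b/a$ large. For $b/a$ small, they attain the least volume asymptotically, and every associative of nearly least volume is such a sphere. For $b/a$ large, the same holds among simply-connected associatives other than the canonical leaves.
\end{abstract}

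\tableofcontents

\section{Introduction}

A $\G_2$-structure $\varphi$ on a $7$-manifold singles out the $3$-dimensional submanifolds on which $\varphi$ restricts to the volume form. These are the \emph{associative $3$-folds}. Donaldson--Segal \cite{DS} and Joyce \cite{Joyce} have proposed enumerative theories in which one follows the compact associatives as a co-closed $\G_2$-structure varies. Testing such a proposal requires examples. It also requires knowing that a list of examples is \emph{complete}, at least below some volume.

Volume matters for a second reason. If $\varphi$ is nearly-parallel, then the cone over an associative $N$ is a Cayley cone of density $\Vol(N)/2\pi^2$. The smallest associatives therefore describe the mildest Cayley singularities at the vertex of a $\Spin(7)$-cone.

Associatives in nearly-parallel manifolds have been found by Fox \cite{Fox}, Lotay \cite{Lotay}, Kawai \cite{Kawai}, and Ball--Madnick \cite{BMBerger,BM}. These works construct or classify associatives that are homogeneous, ruled, or subject to some other ansatz. There are also volume gaps for minimal submanifolds of round spheres, from Cheng--Li--Yau \cite{CLY} to Ge--Li \cite{GeLi}, but they depend on the round metric. The present work concerns \emph{all} compact associatives in the family studied in \cite{BM}.

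\medskip

Let $(M,g)$ be a compact $3$-Sasakian $7$-manifold. Its Reeb fields span a rank $3$ subbundle $\sA$, with orthogonal complement $\sC$. They generate an action of $\Sp(1)$ whose orbits are called \emph{canonical leaves}. For $a,b>0$, there is a co-closed $\G_2$-structure $\varphi_{a,b}$ with metric $a^2g|_{\sA}+b^2g|_{\sC}$, which is nearly-parallel when $b^2=5a^2$ \cite{FKMS}. The canonical leaves are associative for all $a,b$. So are the \emph{Hopf-ruled} associatives of \cite{BM}, which are swept out by closed geodesics tangent to $\sA$ and correspond to pseudo-holomorphic curves.

We will see that the Hopf-ruled examples miss the smallest associatives. On $S^7\subset\HH^2$, with quaternionic inner product $\langle\cdot,\cdot\rangle$, put
\[
E_v:=\left\{p\in S^7\colon \langle v,p\rangle=\sqrt{\frac{3a^2}{3a^2+b^2}}\right\},\quad v\in S^7,
\qquad\quad
V_{a,b}:=2\pi^2a^3\left(\frac{2b^2}{3a^2+b^2}\right)^{3}.
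\]
Each $E_v$ is a round associative $3$-sphere of volume $V_{a,b}$ that is nowhere tangent to $\sA$. We call the $E_v$ the \emph{equilateral spheres}. The canonical leaves of $S^7$ have volume $2\pi^2a^3$.

\begin{thm}[Volume Theorem]\label{thm:Volume}
Fix $a,b>0$. Every compact associative $3$-fold $N$ in $(S^7,\varphi_{a,b})$ satisfies
\[
\Vol(N)\geq\min\left\{2\pi^2a^3,\ V_{a,b}\right\}.
\]
Equality holds in exactly the following cases:
\begin{enumerate}[label=(\alph*)]
\item $b^2\geq3a^2$ and $N$ is a canonical leaf.
\item $b^2\leq3a^2$ and $N$ is an equilateral sphere.
\end{enumerate}
\end{thm}

At $(a,b)=(3/5,3/\sqrt5)$, the cone over $S^7$ is the Bryant--Salamon $\Spin(7)$-cone \cite{BS}. So every Cayley cone in it with smooth link has density at least $27/125$, with equality only for the cones over Hopf fibers.

At this value of the parameters, the cone over $E_v$ is invariant under one of the group actions whose invariant Cayley submanifolds were described by Trinca \cite{Trinca}, and we claim no novelty for that single example. We note that $E_v$ is homogeneous, although it is absent from the list in \cite[Theorem 1.3]{Kawai}.

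\medskip

The equilateral spheres are not peculiar to $S^7$. The position of an associative $3$-plane relative to $\sA\oplus\sC$ is described by the three \emph{angles} of a Euclidean triangle ($\S$\ref{sec:Triangles}). The plane meets $\sA$ non-trivially exactly when its triangle is degenerate, which is the case at every point of a Hopf-ruled associative. Along $E_v$, all angles equal $\pi/3$.

\begin{thm}\label{thm:General}
Let $M$ be any compact $3$-Sasakian $7$-manifold, and let $\epsilon>0$. There exist $\delta>0$ and $c>1$ such that the following hold for $(M,\varphi_{a,b})$.
\begin{enumerate}[label=(\alph*)]
\item If $b/a<1/c$ or $b/a>c$, then there is an associative $3$-sphere of volume at most $(1+\delta)V_{a,b}$, all of whose angles lie within $\epsilon$ of $\pi/3$. It is embedded if $b/a<1/c$, and immersed if $b/a>c$.
\item If $b/a<1/c$, then every compact associative $N$ has $\Vol(N)\geq(1-\epsilon)V_{a,b}$. If $\Vol(N)\leq(1+\delta)V_{a,b}$, then $N$ is a $3$-sphere and all of its angles lie within $\epsilon$ of $\pi/3$.
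\item If $b/a>c$, then the conclusions of (b) hold for every compact associative $N$ that does not lie in a canonical leaf, provided that $N$ is simply-connected or that $\Sp(1)$ acts freely on $M$.
\end{enumerate}
\end{thm}

In particular, every compact $3$-Sasakian $7$-manifold contains compact associatives that are not Hopf-ruled, for an open set of parameters at each end of the family. The construction uses no symmetry of $M$ beyond the Reeb fields and no pseudo-holomorphic curves.

Returning to $S^7$, we can identify the smallest associatives after the leaves, with the exact constant.

\begin{thm}[Gap Theorem]\label{thm:Gap}
There is a constant $c_0$ with the following property. Let $N$ be a compact associative $3$-fold in $(S^7,\varphi_{a,b})$ that is not a canonical leaf. Suppose that $b^2\leq3a^2$, or that $b/a>c_0$, or that no tangent plane of $N$ has an obtuse angle. Then $\Vol(N)\geq V_{a,b}$, with equality if and only if $N$ is an equilateral sphere.
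\end{thm}

Thus, for $b/a>c_0$, the complete list of compact associatives of volume at most $V_{a,b}$ consists of one copy of $S^4$ (the leaves) and one copy of $S^7$ (the equilateral spheres). As $b/a\to\infty$, this bound tends to eight times the volume of a leaf.

We have \emph{not} proved the Gap Theorem for $\sqrt3<b/a\leq c_0$ without the hypothesis on angles. This leaves open the nearly-parallel case, where the expected ratio to a leaf is $125/64$. Likewise, Theorem \ref{thm:General} says nothing about intermediate values of $b/a$. For all $b^2>3a^2$ we do have a sharp gap in distance:

\begin{thm}\label{thm:Tube}
Let $b^2>3a^2$. A compact associative $3$-fold in $(S^7,\varphi_{a,b})$ that lies in the closed tube $\{b^2|p_2|^2\leq3a^2|p_1|^2\}$ is a canonical leaf or an equilateral sphere.
\end{thm}

The sphere $E_{(0,1)}$ lies on the boundary of this tube.

\medskip

The paper is organized as follows. In $\S$\ref{sec:Prelim} we compute the Laplacian of an associative in terms of its angles. In $\S$\ref{sec:Sphere} we prove Theorems \ref{thm:Volume} and \ref{thm:Tube}, and two of the three cases of Theorem \ref{thm:Gap}. In $\S$\ref{sec:Ends} we study the limits $b/a\to0$ and $b/a\to\infty$, prove Theorem \ref{thm:General}(b) and (c), and finish Theorem \ref{thm:Gap}. The spheres of Theorem \ref{thm:General}(a) are constructed in $\S$\ref{sec:Construction}.

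\subsection{Discussion: A Geometric View of the Results}

Let $h\colon M\to X$ be the projection to the leaf space. Along an associative $N$, the tension field of $h|_N$ is a constant multiple of its Jacobian, and points in the normal direction. So $h(N)$ behaves like a hypersurface of constant mean curvature in $X$. The Hopf-ruled associatives are the degenerate solutions, for which the Jacobian vanishes. The equilateral spheres play the part of soap bubbles. They project to geodesic spheres in $S^4$, which shrink to a point at both ends of the family and pass through an equator at $b^2=3a^2$.

This analogy is only a guide, but it is the source of our three tools. For $S^7$, we use the Gauss map argument of Chern--Lashof \cite{CL} in the form given to it by Almgren \cite{Almgren}. For the two limits, we combine a dilation identity with the isoperimetric inequality, as in Wente's theory of $H$-surfaces \cite{Wente}. For existence, we use the finite-dimensional reduction by which Ye \cite{Ye} and Pacard--Xu \cite{PX} produce small constant mean curvature spheres. The first two tools give sharp constants here because the pointwise quantities involved are extremal at the equilateral triangle or at the totally degenerate one.

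\subsection{Terminology}

(1) A \emph{compact associative} is an associative immersion of a compact connected $3$-manifold without boundary. Volume is computed on the domain.

\medskip

\noindent(2) We set $\tau:=b^2/a^2$. Rescaling, we take $a=1$ from now on and write $\varphi_\tau$, $\psi_\tau=\ast\varphi_\tau$, and $g_\tau$. Then $V_{a,b}=2\pi^2R^3$, where
\[
R:=\frac{2\tau}{\tau+3}.
\]

\noindent(3) The imaginary units of $\HH$ are $e_1,e_2,e_3=e_1e_2$. The indices $(i,j,k)$ run over cyclic permutations of $(1,2,3)$. The Laplacian $\Delta$ is the trace of the Hessian.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Squashed $3$-Sasakian $7$-Manifolds}

We refer to \cite[Ch.~13]{BG} for background, and follow the signs of \cite[$\S$3]{BM}. Let $A_1,A_2,A_3$ be the Reeb fields of $(M,g)$, with dual $1$-forms $\alpha_i$. Each fiber of $\sC$ is a right $\HH$-module. Writing $X^\sC$ for the $\sC$-component of $X$, set $\omega_i(X,Y):=g(X^\sC e_i,Y^\sC)$. Then
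\begin{equation}\label{eq:Structure}
d\alpha_i=2\alpha_j\wedge\alpha_k-2\omega_i.
\end{equation}
The $A_i$ are Killing fields, so $\nabla_XA_i=-Xe_i$ for $X\in\sC$. The fields $-A_i$ generate a locally free right action of $\Sp(1)$ with totally-geodesic orbits. The element $q$ pulls back $\alpha=\sum\alpha_ie_i$ and $\omega=\sum\omega_ie_i$ to $\bar q\alpha q$ and $\bar q\omega q$.

Define
\[
\Psi_1=\alpha_1\wedge\alpha_2\wedge\alpha_3,\qquad
\Psi_2=\sum\alpha_i\wedge\omega_i,\qquad
\Gamma_1=\tfrac12\omega_1^2,\qquad
\Gamma_2=\sum\alpha_j\wedge\alpha_k\wedge\omega_i.
\]
These forms are $\Sp(1)$-invariant, and are unchanged if the triples $(A_i)$ and $(e_i)$ are rotated together by an element of $\SO(3)$. The squashed structure is
\[
\varphi_\tau=\Psi_1+\tau\Psi_2,\qquad
\psi_\tau=\tau^2\Gamma_1+\tau\Gamma_2,\qquad
g_\tau=g|_\sA+\tau g|_\sC.
\]
Equation (\ref{eq:Structure}) gives $d\Psi_1=-2\Gamma_2$ and $d\Psi_2=-2\Gamma_2-12\Gamma_1$. Hence
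\begin{align}
d\varphi_\tau&=-2(1+\tau^{-1})\psi_\tau+2\tau(\tau-5)\Gamma_1,\label{eq:dphi}\\
\psi_\tau&=d\lambda_\tau,\qquad \lambda_\tau:=\tfrac{\tau^2}{12}(\Psi_1-\Psi_2)-\tfrac\tau2\Psi_1.\label{eq:Primitive}
\end{align}
Recall from \cite{HL} that $\varphi_\tau$ has comass one. Moreover, a $3$-plane $\Pi$ is associative for one of its orientations if and only if $(\iota_Y\psi_\tau)|_\Pi=0$ for every vector $Y$.

\subsection{Associative $3$-planes and Triangles}\label{sec:Triangles}

The following is a convenient form of the orbit classification in \cite[$\S$2.2]{BM}.

\begin{lem}\label{lem:NormalForm}
Let $\Pi$ be a $\varphi_\tau$-associative $3$-plane. After a rotation of the Reeb fields, there are a $g$-unit vector $\nu\in\sC$ and angles $\delta_i\geq0$ with $\delta_1+\delta_2+\delta_3=\pi$ such that the vectors
\[
f_i=-\cos\delta_i\,A_i+\tau^{-1/2}\sin\delta_i\ \nu e_i
\]
form an oriented $g_\tau$-orthonormal basis of $\Pi$. Conversely, every plane of this form is associative.
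\end{lem}

\begin{proof}
Choose a unit $\nu\in\sC$ orthogonal to $\Pi$. Identify $\nu^\perp$ with $\mathbb{C}^3$, taking $A_i$ and $\tau^{-1/2}\nu e_i$ as the real and imaginary basis vectors. Then $\iota_\nu\varphi_\tau$ is a multiple of the standard symplectic form. It vanishes on $\Pi$, because $\Pi$ is closed under the cross product.

So $\Pi$ is Lagrangian. After a rotation, it is spanned by vectors $\cos\gamma_i\,A_i+\tau^{-1/2}\sin\gamma_i\,\nu e_i$. Since $\omega_i(\nu e_j,\nu e_k)=-1$, the value of $\varphi_\tau$ on these vectors is $\cos(\gamma_1+\gamma_2+\gamma_3)$. This proves the converse, with $\gamma_i=\pi-\delta_i$.

For the direct statement, choose $\delta_i\in[0,\pi)$ with $\delta_i\equiv-\gamma_i$ modulo $\pi$. Their sum is $0$, $\pi$, or $2\pi$. If it is $2\pi$, replace $\nu$ by $-\nu$, which replaces $\delta_i$ by $\pi-\delta_i$. If it is $0$, then $\Pi=\sA$, and we use the angles $(\pi,0,0)$.
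\end{proof}

\begin{defn}
The $\delta_i$ are the \emph{angles} of $\Pi$. The plane is \emph{equilateral} if they all equal $\pi/3$. We write
\[
s_i:=\sin\delta_i,\qquad \sigma:=s_1^2+s_2^2+s_3^2,\qquad J:=s_1s_2s_3.
\]
\end{defn}

The $s_i$ are the singular values of the projection $\Pi\to\sC$, so $\sigma$ and $J$ are continuous functions of $\Pi$. We have $\sigma=0$ exactly when $\Pi=\sA$, and $J=0$ exactly when $\Pi\cap\sA\neq0$. The angles of a triangle satisfy
\begin{equation}\label{eq:TriangleId}
\sigma=2+2\cos\delta_1\cos\delta_2\cos\delta_3,\qquad\quad \sum s_i\cos\delta_i=2J.
\end{equation}
So $\Pi$ has no obtuse angle exactly when $\sigma\geq2$, and $\tau\Psi_2|_\Pi=(\sigma/2)\vol_\Pi$. They also satisfy
\begin{equation}\label{eq:TriangleIneq}
J^{2/3}\leq\frac\sigma3\leq\frac34,\qquad\quad J\leq\frac{\sigma}{2\sqrt3}.
\end{equation}
Here $\sigma=9/4$ only for equilateral planes. The last inequality follows from the first two, and it is an equality only if $\sigma=0$ or $\sigma=9/4$.

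\subsection{The Laplacian of an Associative}

\begin{prop}\label{prop:Laplacian}
Let $N$ be associative in $(M,\varphi_\tau)$, with its induced metric. At a point of $N$, let $f_i$ and $\nu$ be as in Lemma \ref{lem:NormalForm}. The mean curvature vector of $N$ is
\begin{equation}\label{eq:H}
\vec H=2(\tau-5)\tau^{-3/2}J\,\nu.
\end{equation}
For any function $F$ on $M$, with Hessian taken in the $3$-Sasakian metric $g$,
\begin{equation}\label{eq:Lap}
\Delta_NF=\sum\Hess F(f_i,f_i)-2(\tau+3)\tau^{-3/2}J\,dF(\nu).
\end{equation}
If $F$ is $\Sp(1)$-invariant, then
\begin{equation}\label{eq:LapInv}
\Delta_NF=\tau^{-1}\sum s_i^2\Hess F(\nu e_i,\nu e_i)+2(\tau-3)\tau^{-3/2}J\,dF(\nu).
\end{equation}
\end{prop}

\begin{proof}
Since $\varphi_\tau\leq\vol$ with equality on $N$, the volume and $\int\varphi_\tau$ have the same first variation at $N$. Thus $g_\tau(\vec H,V)\vol_N=-(\iota_Vd\varphi_\tau)|_N$ for every normal vector $V$. In (\ref{eq:dphi}) only $\Gamma_1$ contributes, and $\Gamma_1(V,f_1,f_2,f_3)=-\tau^{-3/2}J\,g(V,\nu)$. This gives (\ref{eq:H}).

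Let $D$ be the Levi-Civita connection of $g_\tau$ minus that of $g$. We have $g_\tau=\tau g+(1-\tau)\sum\alpha_i^2$, and the $A_i$ are Killing. So the Koszul formula gives
\[
g_\tau(D(X,X),Y)=(1-\tau)\sum\alpha_i(X)\,d\alpha_i(X,Y)=2(\tau-1)\sum\alpha_i(X)\,g(X^\sC e_i,Y).
\]
Hence $D(f_i,f_i)=2(\tau-1)\tau^{-3/2}s_i\cos\delta_i\,\nu$. By (\ref{eq:TriangleId}), these sum to $4(\tau-1)\tau^{-3/2}J\nu$. Now (\ref{eq:Lap}) follows from
\[
\Delta_NF=\sum\Hess F(f_i,f_i)-\sum dF(D(f_i,f_i))+dF(\vec H).
\]

If $F$ is invariant, then $\Hess F$ vanishes on $\sA\times\sA$, and $\Hess F(X,A_i)=dF(Xe_i)$ for $X\in\sC$. The mixed terms in $\sum\Hess F(f_i,f_i)$ therefore add up to $4\tau^{-1/2}J\,dF(\nu)$. This gives (\ref{eq:LapInv}).
\end{proof}

\section{Associatives in the Squashed $7$-Sphere}\label{sec:Sphere}

View $\HH^2$ as a right $\HH$-module, with $\langle p,p'\rangle=\bar p_1p_1'+\bar p_2p_2'$. On $S^7$ we have $A_i=-pe_i$ and $\sC_p=(p\HH)^\perp$. The basis of Lemma \ref{lem:NormalForm} becomes
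\begin{equation}\label{eq:FrameS7}
f_i=\left(\cos\delta_i\,p+\tau^{-1/2}s_i\,\nu\right)e_i.
\end{equation}
The Hopf map $h(p)=\tfrac12\left(|p_1|^2-|p_2|^2,\ 2p_2\bar p_1\right)\in\R^5$ has $|h|=1/2$. Its differential is isometric on $\sC$, and $\Hess h(X,X)=-4|X|^2h$ for $X\in\sC$.

Put $x:=1/\tau$. The vectors (\ref{eq:FrameS7}) are orthogonal in $\R^8$, with $|f_i|^2=1+(x-1)s_i^2$. So Proposition \ref{prop:Laplacian} gives
\begin{align}
\Delta_Np&=-\left(3+(x-1)\sigma\right)p-2(\tau+3)\tau^{-3/2}J\,\nu,\label{eq:Lapp}\\
\Delta_Nh&=-4x\sigma\,h+2(\tau-3)\tau^{-3/2}J\,dh(\nu).\label{eq:Laph}
\end{align}
In each formula, the two terms are orthogonal.

\subsection{Equilateral Spheres}

In this subsection, let $c=\sqrt{\tau/(\tau+3)}$ and $s=\sqrt{3/(\tau+3)}$, so that $E_v=\{\langle v,p\rangle=s\}$. Since $s/c=\tau^{-1/2}\tan(\pi/3)$, equation (\ref{eq:FrameS7}) shows that the equilateral planes at $p$ are exactly the planes
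\[
(cp+s\nu)\im\HH,\qquad \nu\in\sC_p,\quad|\nu|=1.
\]

\begin{prop}\label{prop:Equilateral}
Each $E_v$ is an associative $3$-fold, isometric to the round sphere of radius $R$, whose tangent planes are equilateral. Conversely, a compact associative whose tangent planes are all equilateral is one of the $E_v$.
\end{prop}

\begin{proof}
Using $\Sp(2)$, take $v=(0,1)$. A point of $E_v$ has the form $p=(cy,s)$ with $|y|=1$. The vector $\nu=(sy,-c)$ lies in $\sC_p$, and $cp+s\nu=(y,0)$. So $T_pE_v=(y\im\HH,0)$ is equilateral. A Euclidean unit vector in it has $g_\tau$-length $\sqrt{c^2+\tau s^2}=2c$. The radius of $E_v$ is therefore $2c^2=R$.

Conversely, suppose that $T_pN=w\im\HH$ with $w=cp+s\nu$ at each point. Then $L:=w\HH$ is a smooth quaternionic line subbundle of $N\times\HH^2$ that contains $TN$. Let $S_X\in\mathrm{Hom}_\HH(L,L^\perp)$ be its derivative along $X\in TN$. We have $S_XY=S_YX$ for tangent vectors $X,Y$.

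Set $b_i=S_{we_i}w$. The symmetry says that $b_ie_j=b_je_i$. This gives $b_2=b_1e_3$, then $b_3=b_1e_2$, and finally $b_1e_3=b_3e_1=-b_1e_3$. So every $b_i$ vanishes, and $L$ is constant.

It follows that the $L^\perp$-component of $p$ is constant on $N$. Its length is $s$, so it equals $sv$ for some $v\in S^7$. Thus $N$ immerses in $E_v$, and a local diffeomorphism from $N$ to a $3$-sphere is a diffeomorphism.
\end{proof}

\subsection{A Total Curvature Inequality}

The next lemma is the smooth case of Almgren's argument \cite{Almgren}, written for immersions that need not be isometric.

\begin{lem}\label{lem:Almgren}
Let $N$ be a compact Riemannian $3$-manifold without boundary. Let $\Xi\colon N\to\R^n$ be an immersion, with Jacobian $\rho>0$. Then
\[
2\pi^2\leq\int_N\frac{|\Delta_N\Xi|^3}{27\rho}\,\vol_N.
\]
\end{lem}

\begin{proof}
Let $\Omega$ be the set of pairs $(p,\xi)$ in the normal bundle of $\Xi$ such that $\xi\cdot\Xi$ attains its maximum at $p$. The map $(p,\xi)\mapsto\xi$ sends $\Omega$ onto $\R^n$.

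Let $B$ be the Hessian of $\xi\cdot\Xi$ at its critical point $p$. With respect to $\vol_N\,d\xi$, the Jacobian of our map is $|\det B|/\rho$, where the determinant is taken in the metric of $N$. On $\Omega$ we have $B\leq0$, so the arithmetic-geometric mean inequality gives $|\det B|\leq(-\xi\cdot\Delta_N\Xi)^3/27$.

Apply the area formula to the standard Gaussian measure on $\R^n$. Writing $\gamma_p$ for the standard Gaussian measure on the normal space at $p$, we get
\[
1\leq(2\pi)^{-3/2}\int_N\frac1{27\rho}\left(\int(-\xi\cdot\Delta_N\Xi)_+^3\,d\gamma_p(\xi)\right)\vol_N.
\]
The inner integral is at most $\sqrt{2/\pi}\,|\Delta_N\Xi|^3$, and $(2\pi)^{-3/2}\sqrt{2/\pi}=1/(2\pi^2)$.
\end{proof}

\subsection{The Volume Theorem}

We choose $\Xi$ so that the integrand in Lemma \ref{lem:Almgren} is largest at the equilateral planes or at $\sA$.

\begin{proof}[Proof of Theorem \ref{thm:Volume}]
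Note that $R=2/(1+3x)$, and that $R\leq1$ exactly when $\tau\leq3$.

\medskip

\emph{Case 1: $\tau\leq1$.} Take $\Xi=p$, and set $z=J^{2/3}\leq3/4$. Since $x\geq1$, H\"older's inequality gives
\[
\rho^{2/3}=\prod\left(1+(x-1)s_i^2\right)^{1/3}\geq1+(x-1)z.
\]
In (\ref{eq:Lapp}) we have $3+(x-1)\sigma\leq3/(2R)$ and $4(\tau+3)^2\tau^{-3}=16x/R^2$. Therefore
\[
R^2|\Delta_N\Xi|^2\leq\tfrac94+16z^3+16(x-1)z^3\leq9+9(x-1)z\leq9\rho^{2/3}.
\]
The middle inequality is strict unless $z=3/4$. Lemma \ref{lem:Almgren} now gives $\Vol(N)\geq2\pi^2R^3$. Equality forces every tangent plane to be equilateral, and then $N=E_v$ by Proposition \ref{prop:Equilateral}.

\medskip

\emph{Case 2: $\tau\geq1$.} Take $\Xi=(p,\sqrt{\tau-1}\,h)\in\R^{13}$. This map is isometric for $g_\tau$, so $\rho=1$. Equations (\ref{eq:Lapp}) and (\ref{eq:Laph}) give
\[
|\Delta_N\Xi|^2=\left(3-(1-x)\sigma\right)^2+4x(1-x)\sigma^2+4(1-6x+21x^2)J^2.
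\]
The coefficient of $J^2$ is positive. By (\ref{eq:TriangleIneq}), we have $|\Delta_N\Xi|^2\leq Q(\sigma)$, where
\[
Q(\sigma):=\left(3-(1-x)\sigma\right)^2+4x(1-x)\sigma^2+\tfrac4{27}(1-6x+21x^2)\sigma^3.
\]
The function $Q$ is strictly convex on $[0,9/4]$, and
\begin{equation}\label{eq:Qvalues}
Q(0)=9,\qquad Q(2)=\tfrac{59}{27}+\tfrac{116}9(x+x^2),\qquad Q(\tfrac94)=\tfrac94(1+3x)^2=\frac9{R^2}.
\end{equation}
So $Q\leq9\max\{1,R^{-2}\}$, and Lemma \ref{lem:Almgren} gives $\Vol(N)\geq2\pi^2\min\{1,R^3\}$.

If equality holds, then at each point $\sigma$ is an endpoint of $[0,9/4]$ at which $Q$ is maximal. As $N$ is connected, either $\sigma\equiv0$ and $R\geq1$, or $\sigma\equiv9/4$ and $R\leq1$. In the first case $N$ covers a leaf, and the leaves are simply-connected. In the second case $N=E_v$.
\end{proof}

\begin{prop}\label{prop:Acute}
Let $N$ be a compact associative in $(S^7,\varphi_\tau)$, for any $\tau>0$. If no tangent plane of $N$ has an obtuse angle, then $\Vol(N)\geq2\pi^2R^3$, with equality only for the equilateral spheres.
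\end{prop}

\begin{proof}
For $\tau\leq1$ this is Case 1 above. For $\tau\geq1$, comparing coefficients in (\ref{eq:Qvalues}) shows that $Q(2)<Q(9/4)$. The hypothesis says that $\sigma\geq2$. By convexity, $Q(\sigma)\leq9/R^2$ on $N$, with equality only where $\sigma=9/4$. Conclude as in Case 2.
\end{proof}

\subsection{Associatives near a Leaf}

\begin{proof}[Proof of Theorem \ref{thm:Tube}]
Let $h_0$ be the first component of $h$, and let $F=|p_2|^2=\frac12-h_0$. We have $|dh_0(\nu)|\leq2|p_1||p_2|$. Since $\tau>3$, equations (\ref{eq:Laph}) and (\ref{eq:TriangleIneq}) give
\begin{align*}
\Delta_NF&\geq2x\sigma\left(|p_1|^2-|p_2|^2-\frac{\tau-3}{\sqrt{3\tau}}\,|p_1||p_2|\right)\\
&=2x\sigma\left(|p_1|-\sqrt{\tau/3}\,|p_2|\right)\left(|p_1|+\sqrt{3/\tau}\,|p_2|\right).
\end{align*}
This is non-negative in the tube. So $F$ is constant on $N$, and $\Delta_NF=0$.

If $N$ lies in the interior of the tube, it follows that $\sigma\equiv0$. Otherwise $N$ lies on the boundary, and $J=\sigma/(2\sqrt3)$ everywhere. Then $\sigma\equiv0$ or $\sigma\equiv9/4$. So $N$ is a leaf or an equilateral sphere.
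\end{proof}

\section{The Two Ends of the Family}\label{sec:Ends}

From now on, $M$ is an arbitrary compact $3$-Sasakian $7$-manifold. We treat the limits $\tau\to0$ and $\tau\to\infty$ together.

\subsection{The Model Spaces}\label{sec:Models}

Let $u$ be the coordinate on $\HH$, and let $\omega^0(X,Y)=\im(\bar XY)$. We use two model spaces $\MM$. Each carries an $\im\HH$-valued $1$-form $\eta$, a constant $\kappa$, and a distinguished $3$-sphere $E$:
\[
\begin{array}{llll}
\MM_0=\im\HH\times\HH\ni(t,u), & \eta=dt-\im(\bar u\,du), & \kappa=3, & E=\{t=0,\ |u|=r\},\\[4pt]
\MM_\infty=\Sp(1)\times\HH\ni(q,u), & \eta=-dq\,\bar q, & \kappa=-1, & E=\{u=r\bar q\}.
\end{array}
\]
Here $r:=\sqrt3/|\kappa|$. We have $d\eta_i=-2\omega_i^0$ on $\MM_0$, and $d\eta_i=-2\eta_j\wedge\eta_k$ on $\MM_\infty$. Both spaces carry the $\G_2$-structure
\[
\varphi^*=\eta_1\wedge\eta_2\wedge\eta_3+\sum\eta_i\wedge\omega_i^0.
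\]
The linear algebra of $\S$\ref{sec:Triangles} applies to $\varphi^*$, with $\tau=1$, with $\eta$ in place of $\alpha$, and with $\sC=\ker\eta\cong\HH$.

The following maps preserve $\varphi^*$. First, there are the \emph{translations}
\[
(t,u)\mapsto(t+t_0+\im(\bar u_0u),\ u+u_0),\qquad\quad(q,u)\mapsto(qq_0,\ u+u_0).
\]
We call those with $u_0=0$ \emph{vertical}. Second, the group $K=\Sp(1)\times\Sp(1)$ acts by
\[
(t,u)\mapsto(q_2t\bar q_2,\ q_1u\bar q_2),\qquad\quad(q,u)\mapsto(q_2q\bar q_1,\ q_1u\bar q_2).
\]
It preserves $E$ and is transitive on it.

\begin{lem}\label{lem:Cylinder}
Let $Z=t$ on $\MM_0$, and $Z=uq$ on $\MM_\infty$. On the cylinder $\{|u|=r\}$, the level sets of $Z$ are the vertical translates of $E$. Their tangent planes are the equilateral planes with $\nu=\sgn(\kappa)\,u/r$. In particular, $E$ is associative, and it is a round sphere of radius $R_*:=2/|\kappa|$.
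\end{lem}

\begin{proof}
The first statement is clear. The equilateral plane with the given $\nu$ has a basis $f_i$ with $\eta(f_i)=-\frac12e_i$ and $du(f_i)=\frac{\sqrt3}2\nu e_i$, so it is tangent to the cylinder. On $\MM_0$,
\[
dt(f_i)=-\tfrac12e_i+\tfrac{\sqrt3}2re_i=0.
\]
On $\MM_\infty$ we have $u=-\sqrt3\,\nu$, so
\[
d(uq)(f_i)=\tfrac{\sqrt3}2\nu e_iq+\tfrac12ue_iq=0.
\]
Finally, $u$ maps $E$ to the sphere of radius $r$ by a homothety of ratio $\sqrt3/2$.
\end{proof}

We now relate the models to $M$. Let $\mathcal P$ be the compact manifold of pairs $w=(z,m)$, where $z\in M$ and $m\colon\HH\to\sC_z$ is an $\HH$-linear isometry. Using the exponential map of $g$, define
\[
\Theta_w\colon\Sp(1)\times\HH\to M,\qquad\Theta_w(q,u)=\exp_z(mu)\cdot q.
\]
This is a local diffeomorphism for $|u|$ small, uniformly in $w$.

Let $\alpha^w$ and $\omega^w$ be the pullbacks of $\alpha$ and $\omega$ to $\{1\}\times\HH$. The geodesics $s\mapsto\exp_z(s\,mu)$ remain tangent to $\sC$, because the $A_i$ are Killing. So $\alpha^w$ annihilates the radial vector field, and (\ref{eq:Structure}) gives
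\[
\alpha^w=-\im(\bar u\,du)+O(|u|^2),\qquad\omega^w=\omega^0+O(|u|).
\]
By equivariance,
\[
\Theta_w^*\alpha=\bar q\,(-dq\,\bar q+\alpha^w)\,q,\qquad\Theta_w^*\omega=\bar q\,\omega^w\,q.
\]
Define a small parameter $\mu$, rescaled charts $\Theta^\tau_w$, and $3$-forms $\varphi_w^\tau$ on the model by
\[
\begin{array}{llll}
\tau\to0: & \mu=\tau^{1/2}, & \Theta_w^\tau(t,u)=\Theta_w(e^{-\tau t},\mu u), & \varphi_w^\tau=\tau^{-3}(\Theta_w^\tau)^*\varphi_\tau,\\[4pt]
\tau\to\infty: & \mu=\tau^{-1/2}, & \Theta_w^\tau(q,u)=\Theta_w(q,\mu u), & \varphi_w^\tau=(\Theta_w^\tau)^*\varphi_\tau.
\end{array}
\]
The expansions above show that
\begin{equation}\label{eq:Convergence}
\varphi_w^\tau=\varphi^*+O(\mu)\quad\text{in }C^k\text{ on compact subsets of }\mathcal P\times\MM,\text{ for every }k.
\end{equation}
The \emph{normalized} metric on $M$ is $\tau^{-2}g_\tau$ in the first limit and $g_\tau$ in the second. In both limits, the normalized value of $V_{a,b}$ tends to $2\pi^2R_*^3$.

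\subsection{Associative Cycles in the Models}

Limits of associatives may be singular, so here we work with integral currents \cite{Federer,Simon}.

\begin{prop}\label{prop:Model}
Let $T\neq0$ be a compactly supported integral $3$-cycle in $\MM$ whose oriented tangent planes are almost all associative. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\MM=\MM_\infty$, and $u(\spt T)$ is a finite set.
\item The mass of $T$ satisfies $\mathbf M(T)\geq2\pi^2R_*^3$, with equality only if $T$ is a translate of $E$ with multiplicity one.
\end{enumerate}
\end{prop}

\begin{proof}
Set $S=\int\sigma\,d\|T\|$. The proof has four steps.

\medskip

(1) Suppose that $S=0$, so that $du$ vanishes on the tangent planes of $T$. On $\MM_0$ this gives $\mathbf M(T)=T(dt_1\wedge dt_2\wedge dt_3)=0$, which is excluded. On $\MM_\infty$, the restriction of $T$ to $u^{-1}(U)$ is an integral cycle for each open set $U\subset\HH$. Its mass is the integral over it of the volume form of $\Sp(1)$, and so lies in $2\pi^2\Z$. Thus the measure $u_\#\|T\|$ is a finite sum of atoms, and (i) holds. From now on, assume that $S>0$.

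\medskip

(2) Write $u_\#T$ as the boundary of a compactly supported, integer-valued function $\theta$ of bounded variation on $\HH$. Here $\HH$ is oriented by $(1,e_1,e_2,e_3)$, so that its volume form is $-\Gamma_1$. Let $U$ denote the radial vector field of $\HH$, and consider the $2$-form
\[
\beta=\sum\eta_i\wedge\iota_U\omega_i^0,\qquad\quad d\beta=\sum d\eta_i\wedge\iota_U\omega_i^0-2\Psi_2.
\]
On $\MM_0$, the first sum in $d\beta$ equals $-6\,\iota_U\Gamma_1$. On $\MM_\infty$ it equals $-2\,\iota_U\Gamma_2$. This agrees with $2\,\iota_U\Gamma_1$ on associative planes, because $\iota_U(\Gamma_1+\Gamma_2)$ vanishes on them. In both cases, therefore,
\[
d\beta=-2\kappa\,\iota_U\Gamma_1-\sigma\,\vol\qquad\text{on associative planes.}
\]
Now $T(d\beta)=0$, and $T(\iota_U\Gamma_1)=-4\int\theta$ by the divergence theorem. Hence
\begin{equation}\label{eq:Dilation}
S=8\kappa\int_\HH\theta.
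\end{equation}

(3) The sharp isoperimetric inequality in $\R^4$ gives
\[
\left|\int\theta\right|\leq\int|\theta|^{4/3}\leq\frac{\pi^2}2\left(\frac{\mathbf M(u_\#T)}{2\pi^2}\right)^{4/3},
\]
with equality throughout only if $\pm\theta$ is the indicator function of a ball. By (\ref{eq:TriangleIneq}),
\[
\mathbf M(u_\#T)\leq\int J\,d\|T\|\leq\frac S{2\sqrt3}.
\]
Together with (\ref{eq:Dilation}), these give $S\leq4\pi^2|\kappa|\left(S/(4\sqrt3\,\pi^2)\right)^{4/3}$. Since $S>0$, we get $S\geq36\pi^2/|\kappa|^3$. As $\sigma\leq9/4$, we conclude that
\[
\mathbf M(T)\geq\tfrac49S\geq\frac{16\pi^2}{|\kappa|^3}=2\pi^2R_*^3.
\]

(4) Suppose that equality holds. Then almost every tangent plane is equilateral, and $\sgn(\kappa)\theta$ is the indicator function of a ball $B$ of radius $r$. After a translation, $B$ is centered at $0$.

We also have $\mathbf M(u_\#T)=\int J\,d\|T\|$, so the projection $u$ causes no cancellation. By the area formula, $T$ lies over $\partial B$. Over almost every point of $\partial B$ it has a single point, of multiplicity one and with the orientation of $u_\#T$. Since $(\nu,\nu e_1,\nu e_2,\nu e_3)$ is a positive basis of $\HH$, this means that $\nu=\sgn(\kappa)\,u/r$ almost everywhere.

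By Lemma \ref{lem:Cylinder}, $dZ$ vanishes on the tangent planes of $T$. So for any smooth function $\chi$, the current $\chi(Z)\,T$ is a cycle. By the constancy theorem, its image under $u$ is a constant multiple of $\partial B$. Hence $\chi(Z)$ is constant almost everywhere on $T$, for every $\chi$. So $Z$ is constant, and $T$ is a translate of $E$.
\end{proof}

\subsection{Associatives of Small Volume}

\begin{prop}\label{prop:Compactness}
Let $\tau_n\to0$ or $\tau_n\to\infty$, and let $N_n$ be compact associatives in $(M,\varphi_{\tau_n})$ whose normalized volumes $v_n$ are bounded. If $\tau_n\to\infty$, suppose that $N_n$ does not lie in a canonical leaf, and that $N_n$ is simply-connected or $\Sp(1)$ acts freely. Then
\[
\liminf v_n\geq2\pi^2R_*^3.
\]
If $v_n\to2\pi^2R_*^3$, then $N_n$ is a $3$-sphere for large $n$, and its angles converge uniformly to $\pi/3$.
\end{prop}

\begin{proof}
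We pass to subsequences freely, and measure everything in the normalized metric.

\medskip

(1) \emph{Localization.} By (\ref{eq:H}), the mean curvatures of the $N_n$ are uniformly bounded. If $\tau_n\to0$, the rescaled charts are embeddings on compact sets for large $n$, so the ambient metrics have uniformly bounded geometry.

If $\tau_n\to\infty$, the slice theorem covers $M$ by finitely many invariant open sets $(\Sp(1)\times B)/\Gamma$. Here $B\subset\HH$ is a small ball and $\Gamma$ is a finite isotropy group. On each cover $\Sp(1)\times B$ the action is free. The charts centered there, away from the boundary, are again embeddings on compact sets for large $n$.

In either case, the monotonicity formula gives a uniform $c_1>0$ such that $N_n$ has volume at least $c_1\varrho^3$ in each ball of radius $\varrho\leq1$ centered on $N_n$. Since $N_n$ is connected, its diameter in $M$ is bounded.

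If $\tau_n\to\infty$, the images of the $N_n$ in the leaf space therefore converge to a point. By hypothesis, $N_n$ lifts to the cover $\Sp(1)\times B$ at that point, and we replace it by a lift. The same argument bounds the diameter of the lift. Taking a chart $\Theta^{\tau_n}_{w_n}$ centered at a point of $N_n$, we may now regard the $N_n$ as $\varphi^{\tau_n}_{w_n}$-associatives in a fixed compact subset of $\MM$.

\medskip

(2) \emph{The limit.} By the Federer--Fleming compactness theorem, $N_n$ converges to an integral cycle $T$. By (\ref{eq:Convergence}),
\[
\mathbf M(T)\leq\lim v_n=\lim\int_{N_n}\varphi^{\tau_n}_{w_n}=T(\varphi^*)\leq\mathbf M(T).
\]
So $\mathbf M(T)=\lim v_n$, the tangent planes of $T$ are associative, and the volume measures converge. The lower bound in (1) shows that $T\neq0$ and that $N_n\to\spt T$ in the Hausdorff distance. In particular, $\spt T$ is connected and meets $\{u=0\}$.

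\medskip

(3) \emph{No collapse onto a leaf.} Suppose that alternative (i) of Proposition \ref{prop:Model} holds. Then $u=0$ on $\spt T$, so $\sup_{N_n}|u|\to0$.

Consider the $\Sp(1)$-invariant function $F=|\mu u|^2$ on the chart. Along the central leaf, its $g$-Hessian equals $2g$ on $\sC$. So on $N_n$ we have $\Hess F\geq g$ on $\sC$, while $|dF|_g=o(\tau_n^{-1/2})$. Equations (\ref{eq:LapInv}) and (\ref{eq:TriangleIneq}) then give
\[
\Delta_{N_n}F\geq\frac\sigma{2\tau_n}\qquad\text{for large }n.
\]
Integrating, we find that $\sigma\equiv0$. So $N_n$ lies in a leaf, contrary to hypothesis. Therefore alternative (ii) holds, and $\lim v_n\geq2\pi^2R_*^3$.

\medskip

(4) \emph{Equality.} If $v_n\to2\pi^2R_*^3$, then $T$ is a translate of $E$ with multiplicity one. The $N_n$ have bounded mean curvature and converge to $T$ in measure. By Allard's regularity theorem \cite{Allard}, for large $n$ they are multiplicity-one graphs over this sphere, and they converge to it in $C^1$. Both remaining claims follow.
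\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:General}(b) and (c)]
Suppose that no choice of $\delta$ and $c$ works for a given $\epsilon$. Then there are counterexamples $N_n$ with $\tau_n\to0$ or $\tau_n\to\infty$, and with $\limsup\Vol(N_n)/V_{a,b}\leq1$. By Proposition \ref{prop:Compactness}, this ratio tends to $1$, and for large $n$ the $N_n$ are spheres with angles within $\epsilon$ of $\pi/3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gap}]
The case $b^2\leq3a^2$ is part of Theorem \ref{thm:Volume}, and the case of no obtuse angles is Proposition \ref{prop:Acute}. The group $\Sp(1)$ acts freely on $S^7$. Let $c_0$ be the constant $c$ of Theorem \ref{thm:General}(c) for $M=S^7$ and $\epsilon=\pi/7$. If $b/a>c_0$ and $\Vol(N)\leq V_{a,b}$, then all angles of $N$ are acute. Proposition \ref{prop:Acute} then shows that $N$ is an equilateral sphere.
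\end{proof}

\section{Construction of Associative Spheres}\label{sec:Construction}

It remains to prove Theorem \ref{thm:General}(a). We transplant the model sphere $E$ to $M$ by each of the charts $\Theta^\tau_w$, and then choose $w$ by a variational argument.

\subsection{Deformations of the Model Sphere}

Identify a tubular neighborhood of $E\subset\MM$ with a disk bundle in the normal bundle $NE$, using the normal exponential map. For a small section $V\in C^{1,1/2}(NE)$, let $E_V$ be its graph. A vector field $Y$ along $E_V$ is the sum of a tangent field and a field $Y^\perp$ along the fibers of $NE$. We regard $Y^\perp$ as a section of $NE$.

For a $\G_2$-structure $\varphi$ near $\varphi^*$, with $4$-form $\psi$, define $\mathcal F_\varphi(V)\in C^{0,1/2}(NE)$ by
\begin{equation}\label{eq:F}
\left\langle\mathcal F_\varphi(V),Y^\perp\right\rangle_{L^2(E)}=\int_{E_V}\iota_Y\psi\qquad\text{for all }Y.
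\end{equation}
This is a first-order operator that depends smoothly on $\varphi$ and $V$. It vanishes exactly when $E_V$ is associative. Let $\mathcal D$ be the linearization of $\mathcal F_{\varphi^*}$ at $0$. Up to sign, its principal part is the Dirac operator $\sum f_i\times\nabla_{f_i}$ \cite{McLean}.

\begin{lem}\label{lem:Kernel}
The operator $\mathcal D$ is elliptic and self-adjoint, and $\dim\ker\mathcal D=7$. More precisely, for $X\in\HH$ let $Y_X$ be any vector field that preserves $\varphi^*$ and has $du(Y_X)=X$. Then $\ker\mathcal D$ is spanned by the normal parts of $Y_1,Y_{e_1},Y_{e_2},Y_{e_3}$ and of the three infinitesimal vertical translations.
\end{lem}

\begin{proof}
Write a normal field as $f\nu+\nu\times\xi$, where $f$ is a function and $\xi$ is a vector field on $E$. For tangent vectors $\xi',\xi$ we have
\[
\xi'\times(\nu\times\xi)=\langle\xi',\xi\rangle\nu-\nu\times(\xi'\times\xi).
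\]
So the principal part of $\mathcal D$ is $(f,\xi)\mapsto\pm(d^*\xi,\ df+\curl\xi)$.

The remainder is a $K$-equivariant bundle map. The isotropy group of a point of $E$ acts on $T E$ by the standard representation of $\SO(3)$, and fixes $\nu$. By Schur's lemma, there are real constants $k_1,k_2$ such that
\[
\pm\mathcal D(f,\xi)=\left(d^*\xi+k_1f,\ \ df+\curl\xi+k_2\xi\right).
\]
In particular, $\mathcal D$ is elliptic and self-adjoint. Applying $d^*$ to the second component shows that every $(f,\xi)\in\ker\mathcal D$ satisfies $d^*df=k_1k_2f$.

The normal part of $Y_X$ lies in $\ker\mathcal D$, and has $f=\sgn(\kappa)(X\cdot u)/r$. These are the first spherical harmonics on $E$. Hence $k_1k_2$ is the first non-zero eigenvalue of $d^*d$. After subtracting a combination of these four solutions, any element of $\ker\mathcal D$ has $f=0$, and therefore $\curl\xi=-k_2\xi$.

The vertical translations give three independent solutions with $f=0$, because $E$ is nowhere tangent to $\ker du$. They commute with one of the factors of $K$, and that factor acts simply transitively on $E$. So the corresponding fields $\xi$ are left- or right-invariant on the round sphere $E$, and $k_2=\pm2/R_*$. On the round $3$-sphere, each of the eigenvalues $\pm2/R_*$ of $\curl$ has multiplicity three.
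\end{proof}

\subsection{The Finite-Dimensional Reduction}

\begin{proof}[Proof of Theorem \ref{thm:General}(a)]
Take $\tau$ close to $0$ or to $\infty$. The proof has three steps.

\medskip

(1) \emph{Solving modulo the kernel.} By (\ref{eq:Convergence}), Lemma \ref{lem:Kernel}, and the implicit function theorem, each $w\in\mathcal P$ determines a unique small section $V(w)\perp\ker\mathcal D$ such that
\[
\mathcal F(w):=\mathcal F_{\varphi^\tau_w}(V(w))\in\ker\mathcal D.
\]
It depends smoothly on $w$, and $V(w)=O(\mu)$ in $C^{1,1/2}$. Let $\Sigma_w=\Theta^\tau_w(E_{V(w)})$, which is an immersed sphere in $M$. With $\lambda_\tau$ as in (\ref{eq:Primitive}), define
\[
\mathcal A(w):=\int_{\Sigma_w}\lambda_\tau.
\]
Since $\mathcal P$ is compact, $\mathcal A$ has a critical point $w=(z,m)$. We will show that $\mathcal F(w)=0$, by finding seven fields orthogonal to it.

\medskip

(2) \emph{Three Reeb fields.} The form $\lambda_\tau$ is $\Sp(1)$-invariant, so $\iota_{A_i}\psi_\tau=-d(\iota_{A_i}\lambda_\tau)$ is exact. By (\ref{eq:F}), $\mathcal F(w)$ is orthogonal to $A_i^\perp$. In the rescaled chart, the fields $\tau A_i$ (if $\tau\to0$) or $A_i$ (if $\tau\to\infty$) converge to a basis of the infinitesimal vertical translations.

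\medskip

(3) \emph{Four horizontal motions.} For $X\in\{1,e_1,e_2,e_3\}$, choose $\dot w\in T_w\mathcal P$, of uniformly bounded length, that projects to $mX\in\sC_z$. Define a vector field $Y$ on the rescaled chart by
\[
d\Theta^\tau_w(Y)=\mu\,\partial_{\dot w}\Theta^\tau_w.
\]
By Stokes' theorem and (\ref{eq:F}), the derivative $\mu\,d\mathcal A(\dot w)$ is a non-zero multiple of $\langle\mathcal F(w),\ Y^\perp+\mu\,\partial_{\dot w}V\rangle$. The section $\partial_{\dot w}V$ is orthogonal to $\ker\mathcal D$. Since $w$ is critical, $\mathcal F(w)$ is orthogonal to $Y^\perp$.

To find the limit of $Y$, define $W$ on the unscaled chart by $d\Theta_w(W)=\partial_{\dot w}\Theta_w$. This is a smooth $\Sp(1)$-invariant vector field, bounded in every $C^k$ independently of $\tau$, and $W(1,0)=(0,X)$. The $u$-component of $Y$ is the $u$-component of $W$ evaluated at $\mu u$, so it tends to $X$. If $\tau\to\infty$, the other component of $Y$ is $O(\mu)$. If $\tau\to0$, it is $\mu^{-1}$ times a smooth function of $(\mu^2t,\mu u)$ that vanishes at the origin, and so it remains bounded in every $C^k$.

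Thus, along any sequence of values of $\tau$, the fields $Y$ subconverge smoothly to a field $Y_X$ with $du(Y_X)=X$. By (\ref{eq:Convergence}),
\[
\mathcal L_Y\varphi^\tau_w=\mu\,\partial_{\dot w}\varphi^\tau_w\to0,
\]
so $Y_X$ preserves $\varphi^*$.

\medskip

We have shown that $\mathcal F(w)\in\ker\mathcal D$ is orthogonal to seven sections of $NE$. By Lemma \ref{lem:Kernel}, these subconverge to a basis of $\ker\mathcal D$. Hence $\mathcal F(w)=0$ once $\tau$ is sufficiently small or sufficiently large. So $\Sigma_w$ is associative, and it is smooth by elliptic regularity.

Since $V(w)\to0$ in $C^1$, the angles of $\Sigma_w$ tend uniformly to $\pi/3$, and $\Vol(\Sigma_w)/V_{a,b}\to1$. For $\tau$ small, the chart is injective near $E$, so $\Sigma_w$ is embedded. Enlarging the constant $c$ of parts (b) and (c) completes the proof.
\end{proof}

\end{document}
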